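\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A characterization of the numerical ranges of compact operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine which subsets of the plane are numerical ranges of compact operators. The main step extends the Helton--Vinnikov theorem from polynomials to arbitrary entire functions: a curve \(F(x,y)=0\) is the joint spectrum of two compact self-adjoint operators if and only if \(F(0)\neq0\) and \(F\) has only real zeros on real lines through the origin. The theorem extends to bounded operators with any prescribed essential numerical range. The operators come from the Hardy space of a representing measure for a point of the curve. As an application, constant width forces the closed numerical range to be a disk exactly when the prescribed essential numerical range is a point.
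\end{abstract}

For a bounded operator \(A\) on a separable complex Hilbert space, the numerical range
\[
  W(A)=\{\langle Av,v\rangle:\|v\|=1\}
\]
is a bounded convex subset of \(\C\). Kippenhahn \cite{Kippenhahn} asked which convex sets arise in this way from matrices. Helton and Spitkovsky \cite{HS} deduced the answer from the theorem of Helton and Vinnikov \cite{HV}, which settled the Lax conjecture \cite{LPR}. That theorem says that a real polynomial \(q(x,y)\) of degree at most \(n\), with \(q(0)=1\) and only real zeros on each real line through the origin, equals \(\det(I-xS-yS')\) for some real symmetric \(n\times n\) matrices \(S,S'\). Jiang and Kim \cite{JK} recently showed that disks are the only numerical ranges of matrices that have constant width, as conjectured in \cite{CNM}.

In infinite dimensions, Radjabalipour and Radjavi \cite{RR} realized a large class of convex sets by bounded operators. For compact operators, the known results are mainly restrictions. The range is closed exactly when it contains \(0\) \cite{BGS}, and there are analogues of Anderson's theorem on its contact with a circle \cite{GW,BSS}. Stessin, Yang, and Zhu \cite{SYZ} proved that the joint spectrum of compact operators \(A_1,A_2\), the set where \(I-xA_1-yA_2\) is not invertible, is an analytic curve. Stessin and Tchernev \cite[Sec.~1]{ST} asked which zero sets of entire functions are joint spectra. Theorem~\ref{thm:lax} answers this for self-adjoint pairs, with no growth assumption, and covers noncompact operators as well. Theorem~\ref{thm:compact} describes the numerical ranges of compact operators, closed or not. Theorem~\ref{thm:width} shows how far the constant-width theorem extends.

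Write \(A=A_1+iA_2\) with \(A_1,A_2\) self-adjoint, and put
\[
  L_A(x,y)=I-xA_1-yA_2,\qquad e_\theta=(\cos\theta,\sin\theta),\qquad
  H_A(\theta)=\cos\theta\,A_1+\sin\theta\,A_2 .
\]
The support function of a compact convex set \(K\) is \(h_K(\theta)=\max_{w\in K}\Re(e^{-i\theta}w)\). For \(K=\overline{W(A)}\) it is the top of the spectrum of \(H_A(\theta)\). The essential numerical range \(W_e(A)\) is the numerical range of \(A\) in the Calkin algebra \cite{FSW}, and its support function is the top of the essential spectrum of \(H_A(\theta)\). It is empty in finite dimensions. Otherwise it equals \(\{0\}\) exactly when \(A\) is compact.

Fix a compact convex set \(E\), translated so that \(0\in E\), and let
\[
  \Omega_E=\{(x,y)\in\C^2: x\Re w+y\Im w\neq1\text{ for all }w\in E\}.
\]
Thus \(\Omega_{\{0\}}=\C^2\). The open set \(\Omega_E\) is star-shaped about the origin. It is a domain of holomorphy, since its complement is a union of complex lines. Call a holomorphic function \(F\) on \(\Omega_E\) a \emph{real zero function} if \(F(0)\neq0\) and, for every real \(\theta\), all zeros of \(s\mapsto F(se_\theta)\) are real. Write \(F\sim G\) if \(F/G\) is holomorphic and has no zeros.

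Suppose that \(W_e(A)\subset E\). For \(p\in\Omega_E\) we have \(0\notin W_e(L_A(p))\), so \(L_A(p)\) is Fredholm, of index zero by connectedness. Choose \(R\) of finite rank with \(L_A(p)+R\) invertible. Then \(\det\bigl(L_A(L_A+R)^{-1}\bigr)\) is holomorphic near \(p\), and changing \(R\) multiplies it by a function without zeros. The second Cousin problem is solvable on a contractible domain of holomorphy \cite[Sec.~5.5]{Hormander}. These local determinants therefore define a holomorphic function \(F_A\) on \(\Omega_E\), unique up to \(\sim\), which vanishes exactly where \(L_A\) is not invertible. Taking \(R\) to be an eigenprojection gives
\begin{equation}\label{eq:order}
  \operatorname{ord}_{s=1/\lambda}F_A(se_\theta)=\dim\ker\bigl(\lambda I-H_A(\theta)\bigr),
  \qquad \lambda>h_E(\theta).
\end{equation}

\begin{theorem}\label{thm:lax}
Let \(E\subset\C\) be a compact convex set containing \(0\), and let \(F\) be holomorphic on \(\Omega_E\). There is an operator \(A\) with \(W_e(A)=E\) and \(F_A\sim F\) if and only if \(F\) is a real zero function. If \(E=\{0\}\), so that \(F\) is entire and \(A\) is compact, then \(A_1\) and \(A_2\) can be taken to be real symmetric matrices on \(\ell^2\).
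\end{theorem}

The proof adapts the Hardy space construction of Agler and McCarthy \cite{AM} for algebraic curves in the bidisk; see \cite{AY,PS} for the pencils \(B+zB^*\) that appear. Here the curve may have infinite genus and need not behave well near \(\partial\Omega_E\). We avoid studying its ends by attaching one analytic disk for each point of \(E\). Standard facts about analytic curves are taken from \cite{Chirka}.

\begin{proof}
Each \(F_A\) is a real zero function, because self-adjoint operators have real spectrum.

For the converse, call an irreducible analytic curve \(X\subset\Omega_E\) \emph{hyperbolic} if it misses the origin and meets each complex line \(\C e_\theta\) only in points of \(\R^2\). The components of the zero set of a real zero function are hyperbolic. Since \(\C e_\theta\cap\Omega_E\) is connected and contains the origin, its intersection with \(X\) is discrete. We first construct an operator for a single hyperbolic curve \(X\).

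Use the coordinates \(a=(x-iy)/2\) and \(b=(x+iy)/2\), in which \(L_A=I-aA-bA^*\). The real points are those with \(b=\bar a\), and the lines \(\C e_\theta\) fill the set \(|a|=|b|\). A complex curve cannot lie in \(\R^2\), and conjugation of \((x,y)\) exchanges \(|a|\) and \(|b|\). Hence \(X\) or its conjugate contains a point \(p\) with \(|b|<|a|\). Call that curve \(X'\). It is hyperbolic and has the same real points as \(X\). Put
\[
  z=b/a,\qquad \mu=1/a,\qquad Y_E=\{(z,w+z\bar w):|z|\leq1,\ w\in E\}.
\]
The map \((z,\mu)\) identifies the part of \(\Omega_E\setminus\{0\}\) where \(|b|\leq|a|\) with \(\{|z|\leq1\}\setminus Y_E\). Let \(Y\) be the union of \(Y_E\) and the image of the corresponding part of \(X'\). Since \(X'\) is closed in \(\Omega_E\) and avoids a neighborhood of the origin, \(Y\) is compact. Write \(\T\) for the unit circle and \(Y_1=Y\cap\{z\in\T\}\). Hyperbolicity and the definition of \(Y_E\) give
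\begin{equation}\label{eq:real}
  \mu=z\bar\mu\qquad\text{on }Y_1 .
\end{equation}

Every polynomial \(q(z,\mu)\) attains its maximum modulus over \(Y\) on \(Y_1\). If the maximum is attained on \(Y_E\), this follows from the maximum principle on a disk \(z\mapsto(z,w+z\bar w)\). Suppose it is attained on neither \(Y_E\) nor \(Y_1\). Among the maximum points, choose one where \(|z|^2+|\mu|^2\) is largest. It is the center of a nonconstant analytic disk in the curve. On this disk \(q\) is constant, so \(|z|^2+|\mu|^2\) has an interior maximum there, which is impossible.

Let \((z_0,\mu_0)\) be the coordinates of \(p\), so that \(|z_0|<1\). By the Hahn--Banach theorem there is a probability measure \(\omega\) on \(Y_1\) with \(\int q\,d\omega=q(z_0,\mu_0)\) for all polynomials \(q\). Let \(M\) be the closure of the polynomials in \(L^2(\omega)\). Then
\begin{equation}\label{eq:evaluation}
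  \int(z-z_0)f\,d\omega=\int(\mu-\mu_0)f\,d\omega=0,\qquad f\in M.
\end{equation}
The subspace \(\bigcap_n z^nM\) is invariant under \(z\), \(\bar z\), and \(\mu\), and by \eqref{eq:real} under \(\bar\mu\). It therefore equals \(1_ZL^2(\omega)\) for some Borel set \(Z\). Writing \(1_Z=z^nf_n\) with \(f_n\in M\) and \(\|f_n\|\leq1\), we get \(\omega(Z)\leq|z_0|^n\) from \eqref{eq:evaluation}. Thus the intersection is zero. Also, \(\bigcup_n z^{-n}M\) contains all polynomials in \(z,\bar z,\mu,\bar\mu\), so it is dense in \(L^2(\omega)\).

With \(\cE=M\ominus zM\), the Wold decomposition now identifies \(L^2(\omega)\) with \(L^2(\T;\cE)\) and \(M\) with \(H^2(\cE)\). Multiplication by \(\mu\) commutes with \(z\) and preserves \(M\), so it is given by a bounded analytic operator function \(\Phi(z)\). By \eqref{eq:real}, \(\Phi(z)=z\Phi(z)^*\) almost everywhere on \(\T\). Comparing Fourier coefficients gives
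\[
  \Phi(z)=B+zB^*,\qquad \Phi(e^{2i\theta})=2e^{i\theta}H_B(\theta),
\]
where \(B=\Phi(0)\). This operator has three properties.
\begin{enumerate}
\item[(i)] If \(\lambda>h_E(\theta)\) lies in the spectrum of \(H_B(\theta)\), then \(e_\theta/\lambda\in X\). Indeed, multiply approximate eigenvectors by normalized indicator functions of short arcs about \(e^{2i\theta}\). This gives joint approximate eigenvectors for \(z\) and \(\mu\). Hence \((e^{2i\theta},2e^{i\theta}\lambda)\) lies in the support of \(\omega\), and it does not lie in \(Y_E\).
\item[(ii)] For almost every \(\theta\), all eigenvalues of \(H_B(\theta)\) are simple. Indeed, let \(\xi\in L^2(\T;\cE)\) correspond to the constant \(1\). The functions \(z^j\Phi(z)^k\xi(z)\), with \(j\in\mathbb Z\) and \(k\geq0\), span a dense subspace. Hence \(\xi(z)\) is cyclic for \(\Phi(z)\) for almost every \(z\).
\item[(iii)] \(L_B(p)\) is not invertible. Otherwise \(\mu_0I-\Phi(z_0)\) would be invertible, and every \(f\in M\) could be written as \((\mu-\mu_0)g+(z-z_0)g'\) with \(g\in\cE\) and \(g'\in M\). For \(f=1\) this contradicts \eqref{eq:evaluation}.
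\end{enumerate}

By (i), the spectral points of \(H_B(\theta)\) above \(h_E(\theta)\) are isolated. By (ii), they have finite multiplicity for almost every \(\theta\). Support functions are continuous, so \(W_e(B)\subset E\). Thus \(F_B\) is defined, it vanishes at \(p\), and its real zeros lie on \(X\).

If \(W(B)\) were contained in \(E\), then \(0\notin\overline{W(L_B(p))}\), contrary to (iii). So on some interval of directions the top \(\lambda(\theta)\) of the spectrum of \(H_B(\theta)\) exceeds \(h_E(\theta)\). The points \(e_\theta/\lambda(\theta)\) form an arc in \(X\). We have shown that \emph{every hyperbolic curve contains a real arc}. Apply this to the components of the zero set of \(F_B\). Each of them shares an arc with \(X\), and distinct irreducible curves meet in a discrete set. Hence the zero set of \(F_B\) is exactly \(X\). By (ii) and \eqref{eq:order}, the zero of \(s\mapsto F_B(se_\theta)\) on the arc is simple for almost every \(\theta\). In particular, \(F_B\) vanishes on \(X\) with multiplicity one.

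It follows that a real zero function is determined up to \(\sim\) by its zeros on the real lines \(\R e_\theta\), counted with their orders. The real arcs determine the components. The multiplicity of a component is the order along \(\R e_\theta\) at almost every point of its arc.

Now let \(F\) be a real zero function with components \(X_j\) of multiplicities \(m_j\), and let \(B^{(j)}\) be the operator constructed for \(X_j\). These operators are uniformly bounded, by (i), because \(F\) has no zeros near the origin. Let \(\Delta_E\) be a diagonal operator whose entries are dense in \(E\), each repeated infinitely often. Let \(A\) be the direct sum of \(\Delta_E\) and \(m_j\) copies of each \(B^{(j)}\). For \(\lambda>h_E(\theta)\), the segment from \(0\) to \(e_\theta/\lambda\) is a compact subset of \(\Omega_E\), so it meets only finitely many \(X_j\). The spectral subspace of \(H_A(\theta)\) above \(\lambda\) is therefore finite-dimensional, and \(W_e(A)=E\). Locally \(F\sim\prod_jF_{B^{(j)}}^{m_j}\), so \eqref{eq:order} shows that \(F\) and \(F_A\) have the same zeros and orders on real lines. Hence \(F_A\sim F\).

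Finally, let \(E=\{0\}\), identify the space with \(\ell^2\), and let \(P_n\) project onto the first \(n\) coordinates. The Helton--Vinnikov theorem gives real symmetric \(n\times n\) matrices \(S_n,S_n'\) such that \(xS_n+yS_n'\) has the same eigenvalues as the \(n\times n\) section of \(xA_1+yA_2\), for all real \(x,y\). Their \(k\)th singular values are at most \(\sigma_k\), the larger of the \(k\)th singular values of \(A_1\) and \(A_2\). Order their eigenvectors by decreasing modulus of the eigenvalue, and apply the Gram--Schmidt process to the two lists alternately. In the resulting real basis, after padding with zeros,
\[
  \|S_n-P_{2k}S_nP_{2k}\|\leq2\sigma_{k+1},\qquad
  \|S_n'-P_{2k}S_n'P_{2k}\|\leq2\sigma_{k+1}
\]
for all \(n\) and \(k\). Since \(\sigma_k\to0\), a subsequence converges in norm to a compact real symmetric pair \(S,S'\). For real \(x,y\), the operators \(xS+yS'\) and \(xA_1+yA_2\) have the same nonzero eigenvalues and multiplicities. Thus \(F_{S+iS'}\sim F\).
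\end{proof}

For example, let \(F\) be an entire real zero function of order less than one with \(F(0)=1\). Its zeros on the two axes have summable reciprocals, so \(A_1\) and \(A_2\) are of trace class. Hadamard factorization on each real line then gives \(F=\det(I-xA_1-yA_2)\), exactly as in the Lax conjecture.

Given a real zero function \(F\) on \(\Omega_E\), let \(\lambda_1(\theta)\geq\lambda_2(\theta)\geq\cdots\) be the reciprocals of the positive zeros of \(s\mapsto F(se_\theta)\). They are repeated according to order and followed by zeros if there are only finitely many. Put
\[
  K(F)=\bigl\{w\in\C:\Re(e^{-i\theta}w)\leq\max\{h_E(\theta),\lambda_1(\theta)\}\text{ for all }\theta\bigr\}.
\]
If \(W_e(A)=E\), then \(\overline{W(A)}=K(F_A)\) by \eqref{eq:order}. So Theorem~\ref{thm:lax} shows that \emph{the closed numerical ranges of the operators with \(W_e(A)=E\) are exactly the sets \(K(F)\)}.

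Now let \(F\) be entire. Then \(K(F)\) is the polar of the component of the origin in \(\{F\neq0\}\cap\R^2\), as in \cite{HS}. If \(\lambda_1(\theta)=0\), the line \(ie^{i\theta}\R\) supports \(K(F)\) at the origin. We will see that the one-sided limits
\begin{equation}\label{eq:slopes}
  \lim_{t\to0^\pm}\frac{\lambda_j(\theta+t)}{t},\qquad j\geq1,
\end{equation}
then exist. Let \(\Sigma_\theta\) be the convex hull of the points \(ie^{i\theta}\beta\), where \(\beta\) runs over the nonzero limits. Define \(K_0(F)\) by deleting from \(K(F)\) all these supporting lines and putting back the sets \(\Sigma_\theta\). For instance, \(F=1-2x-y^2\) gives the disk \(K(F)=\{|w-1|\leq1\}\), and \(K_0(F)\) is this disk without the point \(0\).

\begin{theorem}\label{thm:compact}
A subset of \(\C\) with nonempty interior is the numerical range of a compact operator on an infinite-dimensional Hilbert space if and only if it equals \(K(F)\) or \(K_0(F)\) for some entire real zero function \(F\).
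\end{theorem}

The ranges with empty interior come from scalar multiples of self-adjoint operators. They are the closed segments containing \(0\) and the half-open segments \((0,w]\).

\begin{proof}
Let \(A\) be compact on an infinite-dimensional space \(\cH\), and put \(F=F_A\) and \(K=K(F)=\overline{W(A)}\). The form \(\langle Av,v\rangle\) is weakly continuous on the closed unit ball. Hence every \(w\in K\) equals \(\langle Av,v\rangle\) for some \(v\) with \(\|v\|\leq1\). If \(0\in W(A)\), convexity gives \(W(A)=K\), as in \cite{BGS}. In any case, if \(w\) lies on a supporting line that misses the origin, then \(\|v\|=1\) and \(w\in W(A)\). Interior points of \(K\) belong to \(W(A)\) by convexity. Only the supporting lines through the origin remain.

Suppose that \(\lambda_1(\theta)=0\). Put \(H=H_A(\theta)\leq0\) and \(G=H_A(\theta+\pi/2)\), and let \(P\) project onto \(\ker H\). Write \(\ell_j\) for the \(j\)th largest positive eigenvalue of a compact self-adjoint operator, or \(0\) if there is none. Then
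\begin{equation}\label{eq:compression}
  \lim_{s\to\infty}\ell_j(G+sH)=\inf_{s>0}\ell_j(G+sH)=\ell_j(PGP).
\end{equation}
Indeed, the min--max principle gives monotonicity in \(s\) and the lower bound. For the upper bound it suffices that \(G+sH\leq PGP+\delta I\) for each \(\delta>0\) and all large \(s\). If this failed, a weak limit of unit vectors violating it would be a vector \(v\in\ker H\) with \(\langle(G-PGP)v,v\rangle\geq\delta\), which is absurd.

Since \(H_A(\theta+t)=\cos t\,H+\sin t\,G\), we may apply \eqref{eq:compression} to \(G\) and to \(-G\). It shows that the limits \eqref{eq:slopes} exist and that the nonzero ones are the nonzero eigenvalues of \(PGP\). The points of \(W(A)\) on \(ie^{i\theta}\R\) come from unit vectors in \(\ker H\). They form \(ie^{i\theta}\) times the convex hull of the eigenvalues of \(PG|_{\ker H}\). Therefore
\begin{equation}\label{eq:K0}
  W(A)=K_0(F_A)\qquad\text{if }0\notin W(A).
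\end{equation}
This proves necessity.

Conversely, let \(F\) be an entire real zero function such that \(K=K(F)\) has nonempty interior, and take \(A\) from Theorem~\ref{thm:lax}. Then \(W(A\oplus0)=K\). If \(0\) is interior to \(K\), then \(K_0(F)=K\). The same holds if \(0\) is interior to an edge, since \(PGP\) then has eigenvalues of both signs. It remains to realize \(K_0(F)\) when \(0\) is an extreme point of \(K\).

Choose \(w_0\) in the interior of \(K\). On \(\ker A\cap\ker A^*\), replace \(A\) by a diagonal operator with entries \(\delta w_0/k\), where \(0<\delta<1\) and \(k=1,2,\dots\). This perturbation is arbitrarily small. It changes neither \(K\) nor the nonzero eigenvalues of the operators \(PGP\), and afterwards \(\ker A\cap\ker A^*=\{0\}\). If \(K\) has two supporting lines at the origin, then \(\langle Av,v\rangle=0\) forces \(A_1v=A_2v=0\). In that case \eqref{eq:K0} finishes the proof.

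So assume that there is only one such line. After a rotation, and taking adjoints if necessary, \(A_1\geq0\) and \(PA_2P\geq0\), where \(P\) projects onto \(\ker A_1\). Let \(\cS\) be the set of compact operators \(B\) on \(\cH\) with \(\overline{W(B)}=K\) and
\[
  \inf_{s>0}\ell_j(B_2-sB_1)=\ell_j(PA_2P),\qquad j\geq1.
\]
By \eqref{eq:compression} and \eqref{eq:K0}, it suffices to find \(B\in\cS\) with \(0\notin W(B)\). The set \(\cS\) contains \(A\). It is a \(G_\delta\) in the Banach space of compact operators, because the infima are upper semicontinuous in \(B\). Thus \(\cS\) is a Baire space. Fix an orthonormal basis with coordinate projections \(P_n\), and put
\[
  \cU_n=\{B\in\cS:\langle Bv,v\rangle\neq0\text{ whenever }\|v\|\leq1\text{ and }\|P_nv\|\geq1/2\}.
\]
These sets are open in \(\cS\), since the vectors in question form a weakly compact set. Any \(B\) in their intersection has \(0\notin W(B)\). We must show that each \(\cU_n\) is dense.

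Let \(A\) now be any element of \(\cS\), with \(P\) as before. By the perturbation above we may assume that \(\ker A\cap\ker A^*=\{0\}\). Given \(0<\eta<1/2\), we will construct compact operators \(A'\) on a space \(\cH'\) and \(B\) on \(\cH\oplus\cH'\) with the following properties, where \(D=A\oplus A'\).
\begin{enumerate}
\item[(a)] \(W(A')\subset K\), and \(A_1'\) is injective.
\item[(b)] \(xB_1+yB_2\) is unitarily equivalent to \(xD_1+yD_2\) for all real \(x,y\).
\item[(c)] \(\|B-A\oplus0\|\leq\eta\).
\item[(d)] If \(\langle Bv,v\rangle=0\), then the component of \(v\) in \(\cH\) has norm at most \(\eta\|v\|\).
\end{enumerate}
Transfer \(B\) to \(\cH\) by a unitary that fixes the first \(m\geq n\) basis vectors. The result lies in \(\cS\) by (a), (b), and \eqref{eq:compression}, and in \(\cU_n\) by (d). By (c), its distance from \(A\) is at most \(\eta+2\|A-P_mAP_m\|\). This will prove density.

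The vectors with \(\langle Av,v\rangle=0\) form the subspace \(\cN=\ker A_1\cap\ker PA_2P\). Take \(\delta>0\) that is not an eigenvalue of \(A_1\) or \(PA_2P\). Let \(\cG\) be the span of the eigenvectors of these two operators with eigenvalues above \(\delta\). It is finite-dimensional and orthogonal to \(\cN\). As \(\delta\to0\), the projection onto \(\cG^\perp\) tends strongly to the projection onto \(\cN\), and the compression of \(A\) to \(\cN\) is zero. Since \(A\) is compact, we can fix \(\delta\) so that its compression to \(\cG^\perp\) has norm less than \(\eta/4\).

Put \(C=A_1+i\eps A_2\) for small \(\eps>0\). We claim that \(C^*\) has a spectral subspace \(\cG_\eps\) whose orthogonal projection tends in norm to that of \(\cG\) as \(\eps\to0\). For the eigenvectors of \(A_1\), this is continuity of Riesz projections. For those of \(PA_2P\), take a contour in the open lower half-plane enclosing exactly the eigenvalues of \(-iPA_2P\) of modulus greater than \(\delta\). On this contour the normal operators \(R_\eps=(\lambda-\eps^{-1}A_1)^{-1}\) are bounded and equicontinuous in \(\lambda\), and they tend strongly to \(\lambda^{-1}P\). Compactness of \(A_2\) gives
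\[
  (\lambda-\eps^{-1}C^*)^{-1}-R_\eps
  =-iR_\eps A_2R_\eps(I+iA_2R_\eps)^{-1}
  \longrightarrow(\lambda+iPA_2P)^{-1}-\lambda^{-1}I
\]
uniformly in norm. Both \(R_\eps\) and \(\lambda^{-1}\) integrate to zero over the contour. Hence the Riesz projections converge in norm, and the claim follows by adding the two subspaces.

Let \(\cR\) be the closed span of the eigenvectors of \(A_2\) that lie in \(\ker A_1\). It reduces \(A\), so its projection commutes with that of \(\cG_\eps\). It is orthogonal to \(\cN\), because the eigenvalues involved are nonzero. The subspace \(\cH_0=\cG_\eps^\perp\cap\cR^\perp\) is invariant under \(C\). Let \(\Pi\) project onto it. Fix \(\eps\) so small that
\begin{equation}\label{eq:small}
  \|\Pi A\Pi\|<\eta/4,\qquad 4\eps(\|A\|+1)\leq\eta/2,\qquad
  \|(I-\Pi)v\|\leq\tfrac{\eta}{2}\|v\|\quad(v\in\cN).
\end{equation}

For small \(\kappa>0\), let \(\cH'\) be \(\cH_0\) with the equivalent inner product
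\(\langle u,v\rangle'=\sum_{k\geq0}\kappa^k\langle C^ku,C^kv\rangle\).
Define \(A'\) by requiring \(A_1'+i\eps A_2'\) to be \(C\) acting on \(\cH'\). Then \(A'\) is compact, and
\[
  \langle A'u,u\rangle'=\sum_{k\geq0}\kappa^k\langle AC^ku,C^ku\rangle .
\]
Hence \(W(A')\subset K\). The numerical radius of \(A'\) is at most \(\eta/4\), so \(\|A'\|\leq\eta/2\). If \(A_1'u=0\), then all \(C^ku\) lie in \(\ker A_1\). They span a subspace of \(\ker A_1\) invariant under \(A_2\), so \(u\in\cR\) and thus \(u=0\). This proves (a).

We obtain \(B\) from \(D\) by a Darboux transformation, that is, conjugation of the pencil by a Blaschke--Potapov factor. Let \(\iota:\cH'\to\cH\) be the inclusion, and let \(Q\) project onto its graph \(\{(\iota u,u)\}\). The graph is invariant under \(D_1+i\eps D_2\), so
\begin{equation}\label{eq:block}
  Q^\perp D_1Q=-i\eps\,Q^\perp D_2Q,\qquad Q^\perp=I-Q.
\end{equation}
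Define the self-adjoint operators
\[
  B_1=D_1+2i\eps(D_2Q-QD_2),\qquad B_2=D_2 .
\]
Then (c) follows from \eqref{eq:small}. With respect to \(Q\), the operators \(xB_1+yB_2\) and \(xD_1+yD_2\) have the same diagonal blocks. Their lower corners are \((y+i\eps x)Q^\perp D_2Q\) and \((y-i\eps x)Q^\perp D_2Q\). For real \((x,y)\neq0\) they are therefore conjugate by the unitary
\[
  Q+\frac{y+i\eps x}{y-i\eps x}\,Q^\perp ,
\]
which proves (b).

In particular, \(B_1=VD_1V\geq0\) with \(V=2Q-I\). By \eqref{eq:block},
\(VB_2V=D_2-2i\eps^{-1}(D_1Q-QD_1)\),
so \(VB_2V\) and \(D_2\) have the same quadratic form on \(\ker D_1=\ker A_1\oplus0\). Consequently, if \(\langle Bv,v\rangle=0\), then \(v=V(u,0)\) for some \(u\in\cN\). The component of this vector in \(\cH\) is
\[
  (\iota\iota^*-I)(\iota\iota^*+I)^{-1}u .
\]
As \(\kappa\to0\), we have \(\iota\iota^*\to\Pi\) in norm, so the operator in this expression tends in norm to \(\Pi-I\). For small \(\kappa\), \eqref{eq:small} now gives (d).
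\end{proof}

We return to constant width. The first half of the next proof follows the midpoint argument of \cite{JK}, with analytic continuation in place of the greatest common divisor used there. The second half uses Theorem~\ref{thm:lax}. It shows that the conclusion can fail even for a compact perturbation of a self-adjoint operator.

\begin{theorem}\label{thm:width}
Let \(E\subset\C\) be nonempty, compact, and convex. If \(E\) is a point, \(W_e(A)=E\), and \(\overline{W(A)}\) has constant width, then \(\overline{W(A)}\) is a disk, possibly of radius zero. If \(E\) is not a point, there is an operator \(A\) with \(W_e(A)=E\) such that \(\overline{W(A)}\) has constant width and is not a disk.
\end{theorem}

\begin{proof}
In the first case we may assume that \(A\) is compact and that the width is \(2r>0\). For \(\zeta\neq0\), put \(H(\zeta)=(\zeta^{-1}A+\zeta A^*)/2\). When \(\zeta\in\T\), the extreme spectral points of \(H(\zeta)\) are \(m(\zeta)\pm r\), where \(m\) is real, continuous, and odd. No other number \(t\) has both \(t+r\) and \(t-r\) in the spectrum. Let
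\[
  Z_\pm=\{(\zeta,t):\zeta\neq0,\ t\pm r\neq0,\ t\pm r\text{ is in the spectrum of }H(\zeta)\}.
\]
The set \(Z_\pm\) is cut out by \(F_A\) at the point \((a,b)=(\zeta^{-1},\zeta)/(2(t\pm r))\). It is thus an analytic curve away from \(\zeta=0\) and \(t=\mp r\).

Since \(m\) is odd, \(|m|<r\) on some arc of \(\T\). So \(Z_+\cap Z_-\) is uncountable, and the two curves have a common irreducible component in the region \(\zeta\neq0\), \(t\neq\pm r\). This component extends analytically across \(t=r\) inside \(Z_+\), and across \(t=-r\) inside \(Z_-\). Its closure \(Z\) in \(\{\zeta\neq0\}\) is therefore an analytic curve. On \(Z\), both \(t+r\) and \(t-r\) lie in the spectrum of \(H(\zeta)\), so
\[
  |t|\leq r+\tfrac12\|A\|\bigl(|\zeta|+|\zeta|^{-1}\bigr).
\]
Hence the projection of \(Z\) to \(\C\setminus\{0\}\) is proper, and is a finite branched covering. There is only one point over each \(\zeta\in\T\), so the degree is one. Thus \(Z\) is the graph of a holomorphic extension of \(m\). The bound shows that this extension is a linear combination of \(\zeta^{-1}\), \(1\), and \(\zeta\). Being real and odd on \(\T\), it equals \(\Re(\bar\zeta c)\) there for some \(c\in\C\). So \(\overline{W(A)}\) has the support function of the disk \(|w-c|\leq r\).

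In the second case, a similarity of the plane lets us assume that \(E_0=[-2,2]\subset E\). The map \(J(u)=u+1/u\) takes \(\{|u|>1\}\) conformally onto \(\C\setminus E_0\). Define \(\psi\) on \(\C\setminus E_0\) by
\begin{equation}\label{eq:psi}
  \psi(J(u))=\frac{J(u)-J(\frac12-u)}{2}=J(u)-\frac14+\frac1{2u(2u-1)},\qquad |u|>1 .
\end{equation}
Then \(\psi\) is holomorphic, is real at real points, and satisfies \(|\psi(g)-g|<1\). For real \(\rho\) with \(|\rho|\geq4\), Rouch\'e's theorem shows that \(\psi(g)=\rho\) has exactly one solution. By symmetry this solution is real.

Take \(r\geq4\) so large that \(E\subset\{|w|\leq r-1\}\), and put
\[
  F(x,y)=\bigl(x\psi(1/x)\bigr)^2-r^2(x^2+y^2).
\]
This function is holomorphic on \(\Omega_{E_0}\), and \(F(0,y)=1-r^2y^2\). On the line \(y=tx\) with \(t\) real, its zeros are \(x=1/g_\pm(t)\), where \(\psi(g_\pm(t))=\pm r\sqrt{1+t^2}\). Thus \(F\) is a real zero function. Theorem~\ref{thm:lax} gives an operator \(A\) with \(W_e(A)=E_0\) such that \(g_+(t)\) and \(g_-(t)\) are the extreme spectral points of \(A_1+tA_2\).

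Write \(g_+(t)=J(u)\) with \(u>2\). Then \(\frac12-u<-1\), and \eqref{eq:psi} gives \(\psi(J(\frac12-u))=-\psi(J(u))\). By uniqueness, \(g_-(t)=J(\frac12-u)\). Hence
\[
  g_+(t)-g_-(t)=2r\sqrt{1+t^2},\qquad
  \frac{g_+(t)+g_-(t)}2=\frac14-\frac1{2u(2u-1)} .
\]
The first identity says that \(\overline{W(A)}\) has width \(2r\) in every direction \((1,t)\), and so in all directions by continuity. The second expression is a bounded nonconstant function of \(t\), whereas for a disk it would be affine. Finally, \(|g_\pm(t)|\geq(r-1)\sqrt{1+t^2}\), so \(E\subset\overline{W(A)}\). With \(\Delta_E\) as in the proof of Theorem~\ref{thm:lax}, the operator \(A\oplus\Delta_E\) has the same closed numerical range as \(A\), and its essential numerical range is \(E\).
\end{proof}

\section*{Acknowledgments}

This work was prompted by the paper of Jiang and Kim \cite{JK}, who credit Ilya Spitkovsky with the idea of using eigenvalues that differ by the width. The Darboux transformation in the proof of Theorem~\ref{thm:compact} is a standard device from the theory of integrable systems.

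\end{document}
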